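\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Count of the Orientations\\ in the Quaquaversal Tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draco, Sadun and Van Wieren found the exact number of orientations in the
$n$-th subdivision of a quaquaversal tile. We give a short, complete proof of
their formula. Up to half-turns about the coordinate axes, the orientations
for $n\ge2$ are the reduced words in $\Z_2*\Z_3$ of length less than $n$,
together with half of those of length $n$. The same reduction gives their
exponent $1/84$ for the heavily populated orientations, with a matching lower
bound, and proves their slow convergence theorem without a computer.
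\end{abstract}

\section{Introduction and Results}

The quaquaversal tiling of Conway and Radin \cite{CR} fills $\R^3$ with
congruent triangular prisms whose orientations are uniformly distributed in
$SO(3)$. Draco, Sadun and Van Wieren \cite{DSV} showed that finite patches
approach this isotropy very slowly. Their main theorem is an exact count of
the orientations in a patch, and our purpose is to give a simpler proof of it.

Radin and Sadun \cite{RS} showed that the group of orientations, called
$G(6,4)$, is an amalgam of two dihedral groups, and gave canonical forms for
its elements. The proof in \cite{DSV}, the only earlier one known to us, uses
such a form to list five families of orientations for even generations and
four for odd generations. Each family must then be multiplied by each
generator and the products sorted back into families, a computation that is
left to the reader. We replace it with a $3\times3$ multiplication table and a
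one-line induction.

Later work has concerned the associated averaging operator. Bourgain and
Gamburd \cite{BG} proved that it has a spectral gap. Sugarman \cite{S1} proved
that its spectrum is real, by making it block triangular with respect to the
eigenspaces of the coordinate half-turns. His method is the closest to ours.
We use the same half-turns and pair the generators as he does, and our
identities (\ref{step}) and (\ref{inter}) express his first diagonal block in
terms of sets and of measures. The additional observation that yields the
count is that, after only two subdivisions, the set of orientations is a union
of full cosets of the group of half-turns.

The tiling is built by cutting a prism into eight half-size copies of itself,
rescaling, and repeating. Let $S$ be the rotation by $\pi/2$ about the second
coordinate axis and $T$ the rotation by $\pi/3$ about the first. The
subdivision rule, as recorded in \cite{DSV}, gives a tile of orientation
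$M\in SO(3)$ daughters of orientations $Mg_1,\dots,Mg_8$, where
\begin{equation}\label{rule}
(g_1,\dots,g_8)=(1,\ ST^3,\ S,\ 1,\ 1,\ S^2T^3,\ T^4S^2,\ T^4).
\end{equation}
Thus the $n$-th subdivision has $N=8^n$ tiles, with orientations
$Mg_{i_1}\cdots g_{i_n}$. We use nothing about the tiling beyond this rule.
The main theorem is:

\begin{theorem}[\cite{DSV}]\label{count}
For $n\ge2$, the number of different orientations in the $n$-th subdivision of
a tile is
\[
24(2^k-1)\quad\text{if } n=2k,\qquad\qquad
34\cdot2^k-24\quad\text{if } n=2k+1.
\]
\end{theorem}

So there are on the order of $N^{1/6}$ orientations. The other two growth
theorems of \cite{DSV} come from the same reduction. Let $F_\alpha(n)$ be the
least number of orientations that cover a fraction $\alpha$ of the $8^n$ tiles.

\begin{theorem}\label{pop}
For fixed $0<\alpha<1$ we have $F_\alpha(n)=2^{n/28+O(\sqrt n)}$. In
particular, $2^{-\rho n}F_\alpha(n)\to0$ whenever $\rho>1/28$.
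\end{theorem}

The second sentence is the statement in \cite{DSV}. The first shows that the
rate $2^{n/28}=N^{1/84}$ is sharp.

For a function $f$ on $SO(3)$, write $f_n(M)$ for the mean of the $8^n$ values
$f(Mg_{i_1}\cdots g_{i_n})$, and $\int f$ for the Haar integral.

\begin{theorem}\label{slow}
Let
\[
0<\lambda<\lambda_*=\frac{9+\sqrt{25+16\sqrt2}}{16}=0.9938288\ldots
\]
There are a smooth $f:SO(3)\to\R$ and an $M\in SO(3)$ with
$|f_n(M)-\int f|>\lambda^n$ for all $n\ge0$.
\end{theorem}

The case $\lambda=0.9938$ was obtained in \cite{DSV} by numerically
diagonalizing the operator in a representation of dimension $517$.

Section 2 contains the whole proof of Theorem \ref{count}. In Section 3 we keep
track of multiplicities, obtain a symmetric random walk on $\Z_2*\Z_3$, and
deduce Theorem \ref{pop} from its speed. In Section 4 we deduce Theorem
\ref{slow} from a test vector for the same walk.

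\section{The group $\Z_2*\Z_3$}

Let $x=T^3$, $y=S^2$ and $z=xy$ be the half-turns about the coordinate axes,
and put
\[
V=\{1,x,y,z\},\qquad X=\{1,x\},\qquad Y=\{1,y\},\qquad Z=\{1,z\}.
\]
The group $V$ is the product of any two of $X$, $Y$, $Z$. In place of $S$ and
$T$ we work with
\[
s=ST^3=\begin{pmatrix}0&0&-1\\0&-1&0\\-1&0&0\end{pmatrix},\qquad
u=T^4=\frac12\begin{pmatrix}2&0&0\\0&-1&\sqrt3\\0&-\sqrt3&-1\end{pmatrix}.
\]
These satisfy $s^2=u^3=1$ and
\begin{equation}\label{rel}
\begin{aligned}
xs&=sz,&\qquad ys&=sy,&\qquad zs&=sx,\\
xu&=ux,& yu&=u^{-1}y,& zu&=u^{-1}z.
\end{aligned}
\end{equation}
The daughters (\ref{rule}) are $1,s,sx,1,1,z,uy,u$. As a set they form
\[
A=Z\cup sX\cup uY,
\]
and the number we want is the cardinality of the product set $A^n$.

A word in the letters $s,u,u^{-1}$ is \emph{reduced} if it alternates between
$s$ and $u^{\pm1}$. The empty word is included. The following lemma is known,
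and its proof is the parity argument of \cite{RS,DSV}.

\begin{lemma}\label{free}
Distinct reduced words $w$ give distinct cosets $wV$.
\end{lemma}

\begin{proof}
If $w\ne w'$, then $s^2=u^3=1$ turns $w^{-1}w'$ into a nonempty reduced word.
So it suffices to show that no such word lies in $V$. Clearly $s\notin V$. If
any other did, removing a possible $s$ from each end would leave an integer
matrix
\[
p=u^{\pm1}s\,u^{\pm1}\cdots s\,u^{\pm1}
\]
with $k\ge1$ letters $u^{\pm1}$. Apply the ring homomorphism
$\Z[\sqrt3]\to\Z/2\Z$, $a+b\sqrt3\mapsto a+b$, to matrix entries. It sends
both $2u$ and $2u^{-1}$ to
\[
J=\begin{pmatrix}0&0&0\\0&1&1\\0&1&1\end{pmatrix},
\qquad\text{and}\qquad JsJ\equiv J\pmod 2 .
\]
Hence it sends $2^kp$ to $J\ne0$. This is impossible, since the entries of
$2^kp$ are even integers.
\end{proof}

Thus $\Gamma=\langle s,u\rangle$ is the free product $\Z_2*\Z_3$, and
$\Gamma\cap V=\{1\}$. We can now say exactly which orientations occur.

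\begin{theorem}\label{list}
For $n\ge2$, let $W_n$ consist of all reduced words of length less than $n$,
and those of length $n$ that begin with $su$ or $us$. Then $A^n=W_nV$.
\end{theorem}

\begin{proof}
By (\ref{rel}), the three pieces of $A$ multiply as follows (row times column):
\[
\begin{array}{c|ccc}
 & Z & sX & uY\\ \hline
Z & Z & sX & uY\cup u^{-1}zY\\
sX & sV & V & suV\\
uY & uV & usV & Y\cup u^{-1}Y
\end{array}
\]
Since $Y\cup zY=V$, the union of the entries is
$A^2=\{1,s,u,u^{-1},su,us\}V=W_2V$.

Next, $VZ=V$, $VsX=sV$ and $VuY=YuXY=\{u,u^{-1}\}V$. That is,
\begin{equation}\label{step}
VA=DV,\qquad\text{where } D=\{1,s,u,u^{-1}\}.
\end{equation}
Also $W_nD=W_{n+1}$. Indeed, an element of $D$ can lengthen a reduced word only
by appending one letter, and deleting the last letter of a nonempty word of
$W_{n+1}$ leaves a word of $W_n$. By induction,
\[
A^{n+1}=W_nVA=W_nDV=W_{n+1}V.\qedhere
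\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
There are $2\cdot2^j$ reduced words of length $2j>0$ and $3\cdot2^j$ of length
$2j+1$. So the number $b_n$ of length at most $n$ is given by
\[
b_{2k}=7\cdot2^k-6,\qquad b_{2k+1}=10\cdot2^k-6.
\]
A reduced word of length $n\ge2$ begins with $su^{\pm1}$ or $u^{\pm1}s$, so
exactly half of these words belong to $W_n$. By Lemma \ref{free} and Theorem
\ref{list},
\[
|A^n|=4|W_n|=2(b_{n-1}+b_n).
\]
This equals $24\cdot2^k-24$ for $n=2k$ and $34\cdot2^k-24$ for $n=2k+1$.
\end{proof}

To compare Theorem \ref{list} with the nine families in the arXiv version of
\cite{DSV}, read $T^{-1}$ for $T$ in those families. (As printed, they omit
$g_8g_3=T^4S$ when $n=2$.) This change is conjugation by $y$, and does not
affect the count.

\section{Populations of the orientations}

We regard finitely supported measures on $SO(3)$ as elements of its real group
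algebra. Put $t=u+u^{-1}$ and
\[
\mu=\frac{g_1+\dots+g_8}{8},\qquad
\nu=\frac{4+2s+t}{8},\qquad
e=\frac{1+x+y+z}{4}.
\]
Starting from the orientation $1$, the $n$-th subdivision has distribution
$\mu^n$. Since $sx=zs$ and $uy=yu^{-1}$, and $ev=e$ for $v\in V$, we have
$e\mu=e\nu$. By (\ref{rel}), $e$ commutes with $s$ and $t$. Therefore
\begin{equation}\label{inter}
e\mu^n=\nu^ne=e\nu^n .
\end{equation}
In particular, $\mu^n$ and $\nu^n$ give the same mass to each coset $Vg$. Such
a coset has four elements, at most one of which is in $\Gamma$. Hence, if
$F'_\alpha(n)$ is the least number of reduced words with total $\nu^n$-mass at
least $\alpha$, then
\begin{equation}\label{compare}
F'_\alpha(n)\le F_\alpha(n)\le4F'_\alpha(n).
\end{equation}

As in \cite{DSV}, the exponent comes from the drift of a random walk. Let
$k(w)$ be the number of letters $u^{\pm1}$ in the reduced word $w$.

\begin{theorem}\label{speed}
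For each $\varepsilon>0$ there is a $C$ such that, for all $n\ge1$, the words
with $|k(w)-n/28|\le C\sqrt n$ have $\nu^n$-mass at least $1-\varepsilon$.
\end{theorem}

\begin{proof}
Let $w_0=1$, and obtain $w_{n+1}$ from $w_n$ by multiplying on the right by an
independent step with law $\nu$. Give $s$ weight $3$ and $u^{\pm1}$ weight $4$,
and let $h(w)$ be the total weight of a reduced word. Then
$|h(w)-7k(w)|\le3$. The expected change of $h$ in one step is
\[
-\tfrac34+\tfrac44=\tfrac14\ \text{ if $w_n$ ends in $s$},\qquad
\tfrac34-\tfrac48=\tfrac14\ \text{ if $w_n$ ends in $u^{\pm1}$},
\]
and it is $7/4$ if $w_n=1$. Put $d_n=h(w_n)-n/4$. Given $w_n$, the increment
$d_{n+1}-d_n$ has mean zero unless $w_n=1$, in which case its mean is positive
and $d_n\le0$. Thus $\mathbb E[d_n(d_{n+1}-d_n)]\le0$. As
$|d_{n+1}-d_n|\le5$, we get $\mathbb E\,d_{n+1}^2\le\mathbb E\,d_n^2+25$, and so
$\mathbb E\,d_n^2\le25n$. Chebyshev's inequality finishes the proof.
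\end{proof}

\begin{proof}[Proof of Theorem \ref{pop}]
Take $\varepsilon=\min(1-\alpha,\alpha/2)$ in Theorem \ref{speed}. At most
$4\cdot2^k$ words have $k(w)=k$, so
$F'_\alpha(n)\le8\cdot2^{n/28+C\sqrt n}$.

Since $s^2=1$ and $t^2=t+2$, the element $\nu^n$ is a linear combination of
alternating products of $s$ and $t$. The $2^{k(w)}$ words obtained from $w$ by
changing signs of exponents therefore have equal mass, and
$\nu^n(w)\le2^{-k(w)}$. A set of mass at least $\alpha$ has mass at least
$\alpha/2$ on the words of Theorem \ref{speed}, so
$F'_\alpha(n)\ge(\alpha/2)\,2^{n/28-C\sqrt n}$. Now apply (\ref{compare}).
\end{proof}

\section{Approach to the uniform distribution}

The group algebra acts on real $L^2(SO(3))$ by $(gf)(M)=f(Mg)$. In this action
$f_n=\mu^nf$, the operator $\nu$ is symmetric, and $e$ is an orthogonal
projection. Let $P_d$ be the space of functions with integral zero given by
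real polynomials of degree at most $d$ in the matrix entries. It is finite
dimensional and invariant. By the Stone--Weierstrass theorem, the union of the
$P_d$ is dense among the $L^2$ functions with integral zero.

We find large eigenvalues by comparison with the regular representation, a
standard method (see \cite{K,LPS}).

\begin{theorem}\label{eigen}
If $\lambda<\lambda_*$, then $\mu$ has a real eigenvalue $\lambda'>\lambda$ on
some $P_d$.
\end{theorem}

\begin{proof}
Give the group algebra the inner product in which the group elements are
orthonormal. By Lemma \ref{free}, the elements
\[
q_j=2^{-j/2}(st)^j\quad(j\ge0),\qquad p_j=sq_j\quad(j\ge1)
\]
are orthonormal. For $j\ge1$, left multiplication by $s$ exchanges $p_j$ and
$q_j$, while
\[
tq_j=\sqrt2\,p_{j+1},\qquad tp_j=p_j+\sqrt2\,q_{j-1}.
\]
For $\psi=\sum_{j=1}^m(ap_j+bq_j)$ with $a^2+b^2=1$, this gives
\begin{equation}\label{ray}
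\frac{\langle\nu\psi,\psi\rangle}{\langle\psi,\psi\rangle}
=\frac{4+a^2+2(2+\sqrt2)ab}{8}-\frac{\sqrt2\,ab}{4m}.
\end{equation}
The largest eigenvalue of
$\left(\begin{smallmatrix}1&2+\sqrt2\\2+\sqrt2&0\end{smallmatrix}\right)$ is
$\frac12\bigl(1+\sqrt{25+16\sqrt2}\bigr)$, so the first term on the right has
maximum $\lambda_*$. Fix $a$, $b$ and $m$ for which (\ref{ray}) exceeds
$\lambda$.

Next we move $\psi$ to $SO(3)$. Choose a unit vector $\beta\in L^2(SO(3))$ with
integral zero, supported so near the identity that the finitely many
translates $g\beta$, for $g$ in the support of $e\psi$ or $e\nu\psi$, have
disjoint supports. The function $\phi=e\psi\beta$ has integral zero and
satisfies $e\phi=\phi$. Since $e$ commutes with $\nu$ and the cosets $Vw$,
$w\in\Gamma$, are disjoint,
\[
\frac{\langle\nu\phi,\phi\rangle}{\langle\phi,\phi\rangle}
=\frac{\langle e\nu\psi,e\psi\rangle}{\langle e\psi,e\psi\rangle}
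=\frac{\langle\nu\psi,\psi\rangle}{\langle\psi,\psi\rangle}>\lambda .
\]
Approximating $\phi$ by an element of some $P_d$ and applying $e$, we obtain an
element of $eP_d$ whose Rayleigh quotient still exceeds $\lambda$. The
symmetric operator $\nu$ preserves $eP_d$, so it has an eigenvalue
$\lambda'>\lambda$ there.

Finally, $e(\mu-\lambda')=(\nu-\lambda')e$ by (\ref{inter}). If $\mu-\lambda'$
mapped $P_d$ onto itself, then $\nu-\lambda'$ would map $eP_d$ onto itself,
which it does not. So $\lambda'$ is an eigenvalue of $\mu$ on $P_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
Take an eigenfunction $f\in P_d$ for $\lambda'$, scaled so that $f(M)=2$ at
some point $M$. Then $\int f=0$ and $f_n(M)=2(\lambda')^n>\lambda^n$ for all
$n\ge0$.
\end{proof}

\section{Conclusions}

Modulo the four rotations in $V$, quaquaversal subdivision is a lazy
nearest-neighbor walk on $\Z_2*\Z_3$. The three rates of \cite{DSV} come from
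the growth of balls in this group, from the speed of the walk, and from a
$2\times2$ eigenvalue problem.

We have not addressed upper bounds for the nontrivial eigenvalues of $\mu$. A
gap exists by \cite{BG}, and the spectrum is the subject of Sugarman's thesis
\cite{S2}. We recall that he obtains, by arithmetic methods, an upper bound
that agrees numerically with $\lambda_*$. We have not checked this against the
text of the thesis and do not use it, but we claim no priority for the
constant.

\end{document}
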